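# A short proof of abundance for log surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the abundance theorem of Enokizono and Moriyama for log surfaces that need not be ℚ-factorial or log canonical. The proof rests on one lemma, which shows that the log canonical divisor stays torsion when a divisor is thickened by one curve. It works in every characteristic and uses no vanishing theorem other than Serre's. It also gives a criterion for abundance on smooth surfaces with no upper bound on the coefficients.

## 1. Introduction

We work over an algebraically closed field $k$ of arbitrary characteristic. A *log surface* $(X,\Delta)$ is a normal surface $X$ with an $\mathbb R$-divisor $\Delta$, with coefficients in $[0,1]$, such that $K_X+\Delta$ is $\mathbb R$-Cartier. An $\mathbb R$-divisor is relatively semiample if it is a nonnegative real combination of relatively semiample Cartier divisors.

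**Theorem A** (Enokizono–Moriyama [EM]). *Let $(X,\Delta)$ be a log surface and $\pi\colon X\to S$ a proper surjective morphism of varieties. If $K_X+\Delta$ is $\pi$-nef, then it is $\pi$-semiample.*

### Previous work

The log canonical case goes back to Fujita [Ft]; see also Fong–McKernan [FM]. Sakai [S] essentially treated proper $\mathbb Q$-Gorenstein complex surfaces with $\Delta=0$. The $\mathbb Q$-factorial case is due to Fujino [Fn] in characteristic zero and to Tanaka [T] in positive characteristic.

To my knowledge, the only proof of the full theorem is that of [EM]. Its main parts are as follows.

- Non-vanishing uses a theorem of Fujita, a specially chosen minimal model, and a case analysis of rank two bundles on elliptic curves.
- The case $\kappa=0$ imports eight steps of the proof of [T, Theorem 3.34]. It then uses the anticanonical Iitaka dimensions of elliptic ruled surfaces and a computation of extension classes on chain-connected divisors.
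- The case $\kappa=1$ is quoted from [Ft].
- The big case uses Enokizono's integral Zariski decomposition and vanishing theorems, an analysis of non-klt centres, and Noetherian induction on base loci.

### What is new

We give a direct proof of the following criterion, from which Theorem A follows quickly.

Let $f\colon Y\to S$ be a proper surjective morphism from a smooth surface to a variety. Let $B=\sum b_C C$ be an effective $\mathbb Q$-divisor such that
$$L:=K_Y+B$$
is $f$-nef. Call an integral curve $C$ *null* if $f(C)$ is a point and $L\cdot C=0$. A *null divisor* is an effective integral divisor whose components are all null. Put
$$N:=\sum_{C\text{ null},\ b_C>1}(\lceil b_C\rceil-1)\,C .$$
For a $\mathbb Q$-divisor $M$ and a closed subscheme $Z\subset Y$, we say that $M|_Z$ is *torsion* if $\mathcal O_Z(mM)\cong\mathcal O_Z$ for some $m>0$ with $mM$ integral. This is vacuous if $Z$ is empty.

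**Theorem B.** *$L$ is $f$-semiample if and only if $L|_N$ is torsion.*

The main new step is Proposition 2: if $L|_N$ is torsion and $L\sim_{\mathbb Q}G\ge0$, then $L$ is torsion on *every* null divisor supported on $G$. This one statement settles both the big case and the case $\kappa=0$. Once $L$ is known to be effective, no classification of surfaces is needed. Non-vanishing also has a short proof, with no classification of vector bundles. We assume no earlier abundance or non-vanishing theorem for pairs.

Several ingredients have precedents. The study of Picard groups and cohomology of thickened curves comes from Artin [A] and Mumford [M]. The second case of Lemma 1 extends to non-reduced divisors an adjunction argument used for reduced curves in [Fn, §4] and [EM, §6]. The threshold in Proposition 2 is the familiar device from the Kawamata–Shokurov method. Detecting torsion on a horizontal curve appears in [Ft, §2] and [EM, §2]. The lifting of sections in the big case is classical; compare [FT, §2]. The passage to real coefficients is Shokurov's polytope argument, as in [Bi, §3] and [EM, §7].

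### Standard facts

We use resolution of surfaces, quasi-projectivity of smooth surfaces, Riemann–Roch, duality, Serre vanishing, the Hodge index theorem, the negativity lemma and Kodaira's lemma. We also use the following facts, all valid in every characteristic.

**(F1) Picard schemes** [BLR, 8.2/3, 8.4/1, 9.2/13]. Let $Z$ be a proper one-dimensional $k$-scheme. Then $\operatorname{Pic}^0_Z$ is a group scheme of finite type, with tangent space $H^1(\mathcal O_Z)$, functorially in $Z$. Its $k$-points are the line bundles of degree zero on every component of $Z$.

**(F2) Enriques' ruledness criterion** [M], [Bă]. A smooth projective surface with $\kappa=-\infty$ is either rational or an iterated blow-up of a $\mathbb P^1$-bundle over a curve $T$ of genus $q\ge1$. In the first case $\chi(\mathcal O)=1$, and numerically trivial line bundles are trivial. In the second case $\chi(\mathcal O)=1-q$, numerically trivial line bundles come from $T$, and the $\mathbb P^1$-bundle has $K^2=8(1-q)$.

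**(F3) Zariski's lemma** [Bă, Corollary 2.6]. Let $\psi$ be a proper morphism with connected fibres from a smooth surface onto a smooth curve. A $\psi$-nef $\mathbb Q$-divisor supported in fibres is the pullback of a $\mathbb Q$-divisor. In particular, if it is effective, it is semiample.

**(F4) Mori's cone theorem** [KM, Theorem 1.24]. On a smooth projective surface, every $K$-negative extremal ray of $\overline{NE}$ is spanned by a curve $C$ with $K\cdot C\ge-3$. We need this only for real coefficients.

## 2. Torsion on thickenings

**Lemma 1.** *Let $D$ be an effective $\mathbb Q$-divisor on a smooth surface $Y$, and put $M=K_Y+D$. Let $Z\le D$ be an effective integral divisor with proper support, such that $M$ has degree zero on every component of $Z$. Let $C$ be a component of $Z$ that has the same coefficient in $Z$ and in $D$. If $M|_{Z-C}$ is torsion, then so is $M|_Z$.*

*Proof.* The connected components of $Z$ not containing $C$ are subschemes of $Z-C$, so we may assume that $Z$ is connected. Adjunction gives $\omega_Z=\mathcal O_Z(K_Y+Z)$ and an exact sequence
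$$0\to\omega_{Z-C}\to\omega_Z\to\omega_Z|_C\to0 .$$

Suppose first that every section of $\omega_Z$ restricts to zero on $C$. Then $h^0(\omega_Z)=h^0(\omega_{Z-C})$. By duality, the surjection $H^1(\mathcal O_Z)\to H^1(\mathcal O_{Z-C})$ is bijective. By (F1), the kernel of $\operatorname{Pic}^0_Z\to\operatorname{Pic}^0_{Z-C}$ has zero tangent space, so it is finite. (If $Z=C$, the targets of these maps are zero.) A multiple of $M|_Z$ lies in this kernel, so $M|_Z$ is torsion.

Suppose instead that some $s\in H^0(\omega_Z)$ has $s|_C\ne0$. Choose $m>0$ with $mD$ integral, and let $u$ be the canonical section of the effective divisor $m(D-Z)$. This divisor does not contain $C$, so
$$\sigma=s^m\cdot u|_Z\in H^0(Z,\mathcal O_Z(mM))$$
has $\sigma|_C\neq0$. Since $M$ has degree zero on each reduced component of $Z$, the restriction of $\sigma$ to that component is either zero or nowhere zero. As $Z$ is connected, $\sigma$ vanishes at no point of $Z$. Hence it trivializes $\mathcal O_Z(mM)$. ∎

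From here to the end of Section 4, we use the notation of Theorem B and **assume that $L|_N$ is torsion**.

**Proposition 2.** *Suppose that $L\sim_{\mathbb Q}G\ge0$. Then $L|_Z$ is torsion for every null divisor $Z$ with $\operatorname{Supp}Z\subset\operatorname{Supp}G$.*

*Proof.* Write $Z=\sum z_CC$ and $G=\sum g_CC$. We use induction on $\sum z_C$.

If $z_C<b_C$ for every component $C$ of $Z$, then $Z\le N$ and we are done. Otherwise
$$t:=\max_{C\subset Z}\frac{z_C-b_C}{g_C}$$
is a nonnegative rational number. The divisor $D=B+tG$ satisfies $D\ge Z$, with equal coefficients along some component $C$ of $Z$. Moreover $K_Y+D\sim_{\mathbb Q}(1+t)L$. By induction $L|_{Z-C}$ is torsion, so Lemma 1 shows that $L|_Z$ is torsion. ∎

The next lemma turns torsion into sections.

**Lemma 3.** *Suppose that $S$ is a point and $L\not\equiv0$. Let $Z\ge0$ be an integral divisor, possibly zero, such that $L|_Z$ is torsion. Then for all sufficiently large and divisible $m$,*
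$$h^0(mL)\ \ge\ \chi(\mathcal O_Y)+\tfrac m2\,L\cdot B+h^1(\mathcal O_Z).$$

*Proof.* The divisor $L$ has positive degree on an ample divisor. By duality, $H^2(mL)=H^2(mL-Z)=0$ for large $m$. Hence $H^1(mL)$ surjects onto $H^1(\mathcal O_Z(mL))\cong H^1(\mathcal O_Z)$, and $h^0(mL)\ge\chi(mL)+h^1(\mathcal O_Z)$. Finally, Riemann–Roch gives
$$\chi(mL)=\chi(\mathcal O_Y)+\tfrac{m(m-1)}2L^2+\tfrac m2L\cdot B ,$$
and $L^2\ge0$. ∎

## 3. Non-vanishing

**Proposition 4.** *If $S$ is a point, then $L$ is $\mathbb Q$-linearly equivalent to an effective $\mathbb Q$-divisor.*

*Proof.* This is clear if $\kappa(Y)\ge0$. If $Y$ is rational, then either $L\equiv0$ and so $L\sim_{\mathbb Q}0$, or Lemma 3 applies with $Z=0$. By (F2), we may therefore assume that there is a ruling $\varphi\colon Y\to T$ over a curve of genus $q\ge1$. Let $F$ be a general fibre.

If $L\cdot B>0$, Lemma 3 with $Z=0$ again gives the result. So we may assume that every component of $B$ is null.

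*Step 1: it suffices to find a horizontal curve $H$ with $L|_H$ torsion.*

A line bundle on a smooth projective curve is torsion if it becomes torsion on a finite cover, as one sees by taking norms. Together with (F2), this gives:

$(*)$ On an irrational ruled surface, a numerically trivial $\mathbb Q$-divisor that is torsion on some horizontal curve is $\mathbb Q$-linearly trivial.

This proves Step 1 when $L\equiv0$. When $L\not\equiv0$, we use that every horizontal curve $H$ has $p_a(H)\ge q$. Lemma 3 gives $h^0(mL)\ge1-q+p_a(H)\ge1$.

*Step 2: the horizontal components of $B$.*

Call these components $H_i$, and their coefficients $b_i$. We have
$$\sum b_i\,H_i\cdot F=L\cdot F+2\ge2 .$$
If some $b_i>1$, then $H_i\le N$, so $L|_{H_i}$ is torsion. If some $b_i=1$, then $L|_{H_i}$ is torsion by Lemma 1 with $D=B$ and $Z=C=H_i$. So we may assume that all $b_i<1$. Then
$$\sum H_i\cdot F\ge3. \tag{1}$$

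The rest of the proof does not use $N$. If $L\equiv0$, then $L$ is the pullback of its image on the $\mathbb P^1$-bundle of (F2). In that case we replace $Y$ by this bundle and $B$ by its image.

By adjunction, the equation $L\cdot H_i=0$ reads
$$(1-b_i)H_i^2=\bigl(2p_a(H_i)-2\bigr)+(B-b_iH_i)\cdot H_i. \tag{2}$$
Both terms on the right are nonnegative, so $H_i^2\ge0$.

In fact $H_i^2=0$. If $L\not\equiv0$, this follows from $L\cdot H_i=0$ and the Hodge index theorem. If $L\equiv0$, then $Y$ is a $\mathbb P^1$-bundle, so all components of $B$ are nef, and
$$b_i^2H_i^2\le B^2=K_Y^2=8(1-q)\le0 .$$

Thus both terms on the right of (2) vanish. Hence $H_i$ and $T$ are smooth elliptic curves, and $H_i$ meets no other component of $B$. It follows that $L|_{H_i}\sim_{\mathbb Q}(b_i-1)H_i|_{H_i}$. It remains to show that one of the degree zero line bundles $\mathcal O_{H_i}(H_i)$ is torsion.

*Step 3: some $H_i$ has torsion normal bundle.*

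Suppose that some $H_i\to T$ is inseparable. Let $\theta$ be a nowhere vanishing $1$-form on $T$. Then $\varphi^*\theta$ gives a section of $\Omega_Y|_{H_i}$. This section is nonzero because $\varphi$ is smooth along $F$, and its image in $\Omega_{H_i}$ is zero. It is therefore a nonzero section of the conormal bundle $\mathcal O_{H_i}(-H_i)$. This bundle has degree zero, so it is trivial.

Otherwise every $H_i\to T$ is étale, by Hurwitz's formula. Choose a connected finite étale cover $T'\to T$ that splits all of them. Let $Y'=Y\times_TT'$, and let $F'$ be a fibre of $Y'\to T'$. By (1), the preimage of $\bigcup H_i$ contains three disjoint sections $\Sigma_1,\Sigma_2,\Sigma_3$. The normal bundle of each is a pullback of some $\mathcal O_{H_i}(H_i)$, so $\Sigma_j^2=0$.

The divisor $\Sigma_1-\Sigma_2$ has square zero and is orthogonal to $\Sigma_3+F'$, which has square $2$. By the Hodge index theorem it is numerically trivial. It is trivial on $\Sigma_3$, so $(*)$ gives $\Sigma_1\sim_{\mathbb Q}\Sigma_2$. Restricting to $\Sigma_1$ shows that $\mathcal O_{\Sigma_1}(\Sigma_1)$ is torsion. Hence so is the corresponding $\mathcal O_{H_i}(H_i)$. ∎

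## 4. Proof of Theorem B

The condition in Theorem B is necessary, because a globally generated line bundle of degree zero on every component of $N$ is trivial.

Sufficiency is local on $S$, so we assume that $S$ is affine. Then $f$ is projective, and the proper curves on $Y$ are exactly those contracted by $f$. There are three cases.

### Case 1: $L$ is $f$-big

This includes the case $\dim S=2$. By Kodaira's lemma, $L\sim_{\mathbb Q}A_0+E_1+E_2$, where $A_0$ is ample, $E_1$ and $E_2$ are effective, every component of $E_1$ is null, and no component of $E_2$ is null.

For small rational $\varepsilon>0$ the divisor $(1-\varepsilon)L+\varepsilon E_2$ is $f$-nef, because $L$ is positive on each proper component of $E_2$. Hence
$$L-\varepsilon E_1\sim_{\mathbb Q}\varepsilon A_0+(1-\varepsilon)L+\varepsilon E_2$$
is ample. Taking a multiple, we obtain $mL=A+E$ with $A$ very ample and $E$ a null divisor. We may assume that $E\ne0$.

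Every component $C$ of $E$ has $-E\cdot C=A\cdot C>0$, so $\mathcal O_E(-E)$ is ample. By Serre vanishing there is $n\ge1$ with
$$H^1(Y,jA)=0\quad\text{and}\quad H^1(E,\mathcal O_E(-jE))=0\qquad\text{for all }j\ge n .$$
Apply Proposition 2 with $G=(A'+E)/m$, where $A'\in|A|$. It gives $r\ge n$ such that $P:=rmL$ is trivial on $nE$. In particular $P$ is trivial on $E$, so there are exact sequences
$$0\to\mathcal O_Y(P-(j+1)E)\to\mathcal O_Y(P-jE)\to\mathcal O_E(-jE)\to0 .$$
We have $H^1(P-rE)=H^1(rA)=0$, and descending induction on $j$ gives $H^1(P-nE)=0$.

A trivializing section of $\mathcal O_{nE}(P)$ therefore lifts to $Y$, so $|P|$ has no base point on $E$. It has none outside $E$, because $P=rA+rE$. Thus $L$ is semiample.

### Case 2: $S$ is a point and $L^2=0$

By Proposition 4, a positive multiple of $L$ is linearly equivalent to an effective integral divisor $G$. We may assume that $G\ne0$, so that $L\not\equiv0$. Since $L$ is nef and $L\cdot G=0$, the divisor $G$ is null.

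We claim that $h^0(mL)$ is unbounded. If $L\cdot B>0$, this follows from Lemma 3 with $Z=0$. Otherwise $K_Y\cdot G=G^2=0$. Then $\chi(\mathcal O_{nG})=0$, that is,
$$h^1(\mathcal O_{nG})=h^0(\mathcal O_{nG})\qquad\text{for all }n\ge1 .$$
By Proposition 2, for each $n$ there is $r>0$ with $\mathcal O_{nG}(-rG)\cong\mathcal O_{nG}$. Consider the sequence
$$0\to\mathcal O_{nG}(-rG)\to\mathcal O_{(n+r)G}\to\mathcal O_{rG}\to0 .$$
The section $1$ of the middle term has nonzero image on the right. Hence
$$h^0(\mathcal O_{(n+r)G})\ge h^0(\mathcal O_{nG})+1 .$$
So $h^1(\mathcal O_{nG})$ is unbounded, and Lemma 3 with $Z=nG$ proves the claim.

Choose $d$ with $h^0(dG)\ge2$, and let $M$ be the moving part of $|dG|$. Both $M$ and $G$ are nef, so
$$0\le M^2\le M\cdot dG\le(dG)^2=0 .$$
Thus $|M|$ is base point free, it maps $Y$ onto a curve, and $G$ is supported in fibres. By (F3) applied to the Stein factorization, $G$ is semiample.

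### Case 3: $S$ is a curve and $L$ has degree zero on the generic fibre

The generic fibre $\Gamma$ is a regular projective curve over $k(S)$, with dualizing sheaf $\omega_\Gamma\cong\mathcal O_\Gamma(K_Y)$. We have
$$\deg B|_\Gamma=-\deg\omega_\Gamma=2\chi(\mathcal O_\Gamma).$$
If $B|_\Gamma\ne0$, then $\chi(\mathcal O_\Gamma(mL))=\chi(\mathcal O_\Gamma)>0$ whenever $mL$ is integral. If $B|_\Gamma=0$, then $h^0(\omega_\Gamma)=h^1(\mathcal O_\Gamma)=h^0(\mathcal O_\Gamma)>0$. In both cases a multiple of $L|_\Gamma$ has a nonzero section.

Since $S$ is affine, it follows that $L\sim_{\mathbb Q}G\ge0$. The divisor $G$ has degree zero on $\Gamma$, so it is supported in fibres. By (F3) applied to the Stein factorization of $f$, it is semiample. ∎

## 5. Proof of Theorem A

Let $\rho\colon Y\to X$ be the minimal resolution. Put $f=\pi\circ\rho$ and
$$L=K_Y+B=\rho^*(K_X+\Delta).$$
Since $K_Y$ is $\rho$-nef, the negativity lemma gives $B\ge0$.

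### Rational coefficients

Suppose that $\Delta$ is a $\mathbb Q$-divisor. Its coefficients are at most $1$, so every component of $N$ is $\rho$-exceptional. A Cartier multiple of $K_X+\Delta$ is trivial near each point of the finite set $\rho(N)$, so $L|_N$ is torsion. By Theorem B, $L$ is $f$-semiample. Since $\rho_*\mathcal O_Y=\mathcal O_X$, the divisor $K_X+\Delta$ is $\pi$-semiample.

### Real coefficients

In the space of $\mathbb R$-divisors supported on $\operatorname{Supp}\Delta$, let $V$ be the smallest affine subspace defined over $\mathbb Q$ that contains $\Delta$. The $\mathbb R$-Cartier divisors form a subspace defined over $\mathbb Q$. Hence $K_X+\Delta'$ is $\mathbb R$-Cartier for all $\Delta'\in V$, and it is $\mathbb Q$-Cartier when $\Delta'$ is rational. Write
$$L'=K_Y+B'=\rho^*(K_X+\Delta').$$

It suffices to show that, for all $\Delta'\in V$ near $\Delta$, the coefficients of $\Delta'$ lie in $[0,1]$ and $L'$ is $f$-nef. Indeed, $\Delta$ is then a convex combination of rational points of $V$ to which the previous case applies.

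The coefficients of $\Delta'$ and $B'$, and the numbers $L'\cdot C$ for $f$-contracted curves $C$, are affine functions on $V$ defined over $\mathbb Q$. By minimality of $V$, such a function is constant if its value at $\Delta$ is rational. So for any fixed $\varepsilon\in(0,1)$, every $\Delta'\in V$ close enough to $\Delta$ has the following properties.

1. The coefficients of $\Delta'$ lie in $[0,1]$.
2. $\operatorname{Supp}B'=\operatorname{Supp}B$ and $B'\ge(1-\varepsilon)B$.
3. $L'\cdot C=0$ for every contracted curve $C$ with $L\cdot C=0$.
4. $L'\cdot C\ge0$ for every contracted component $C$ of $B$.

Consider the contracted curves $C\not\subset\operatorname{Supp}B$ with $K_Y\cdot C\ge-3$. For these, $L\cdot C$ lies in $\mathbb Z_{\ge-3}+\sum_i b_i\mathbb Z_{\ge0}$, where the $b_i>0$ are the coefficients of $B$. This set has only finitely many elements below any bound, so it has a least positive element $\delta$. Choose $\varepsilon$ with $(1-\varepsilon)\delta>3\varepsilon$. If $L\cdot C>0$, property 2 gives
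$$L'\cdot C\ge(1-\varepsilon)L\cdot C+\varepsilon K_Y\cdot C>0 .$$
Together with properties 3 and 4, this shows:

$(**)$ $L'\cdot C\ge0$ for every contracted curve $C$ that has $K_Y\cdot C\ge-3$ or is a component of $B$.

If $\dim S>0$, every contracted curve has $C^2\le0$, hence $K_Y\cdot C\ge-2$ by adjunction. So $L'$ is $f$-nef.

Now let $S$ be a point, and suppose that $L'$ is not nef. Then $L'$ is negative on an extremal ray $R$ of $\overline{NE}(Y)$. If $K_Y\cdot R<0$, then (F4) contradicts $(**)$. Otherwise $B'\cdot R<0$, so $C\cdot R<0$ for some component $C$ of $B$. Since
$$\overline{NE}(Y)=\mathbb R_{\ge0}[C]+\overline{NE}(Y)_{C\ge0},$$
the extremal ray $R$ is spanned by $C$. This again contradicts $(**)$. Hence $L'$ is nef, and Theorem A is proved. ∎
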